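# Global well-posedness and thin-spray limit of the inviscid thick spray system with Fokker–Planck diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies a three-dimensional thick spray, in which the barotropic Euler equations and a Vlasov–Fokker–Planck equation are coupled through friction, the gas volume fraction and the pressure force on the particles. The last two couplings make the usual energy estimates lose a derivative. First, global strong solutions are constructed for small perturbations of a Maxwellian equilibrium, with $H^3$ regularity in space and any particle volume fraction below one. The estimates are uniform as this fraction tends to zero, and they justify the thin-spray limit globally in time, with a rate proportional to the fraction. Algebraic decay in the whole space and exponential decay on the torus are also obtained. The proofs transfer dissipation from the particles to the gas in two ways. Friction damps the gas velocity, and resonance between sound waves and particles gives the pressure an additional half derivative.

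## 1. Introduction

In fuel injection and in dense gas–solid flows, the particles occupy a noticeable part of the volume. Such mixtures are called thick sprays [8, 19]. We consider the system

$$
\left\{\begin{aligned}
&\partial_t(\alpha\rho)+\operatorname{div}(\alpha\rho u)=0,\qquad \alpha=1-\kappa\int_{\mathbb R^3}F\,dv,\\
&\partial_t(\alpha\rho u)+\operatorname{div}(\alpha\rho u\otimes u)+\alpha\nabla P(\rho)=\gamma(\rho)\int_{\mathbb R^3}(v-u)F\,dv,\\
&\partial_tF+v\cdot\nabla F-\kappa\nabla P(\rho)\cdot\nabla_vF=\gamma(\rho)\operatorname{div}_v\big[(v-u)F+\nabla_vF\big].
\end{aligned}\right.\tag{1.1}
$$

Here $\rho(t,x)$, $u(t,x)$ and $\alpha(t,x)$ are the density, velocity and volume fraction of the gas, and $F(t,x,v)$ is the particle distribution, with $x,v\in\mathbb R^3$. The constant $\kappa\ge0$ is the specific volume of the particles. The pressure $P$ and the friction coefficient $\gamma$ are smooth on $(0,\infty)$, with $P'>0$ and $\gamma>0$.

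The velocity diffusion represents random agitation of the particles, as in the kinetic theory of gas–solid flows [11]. It balances the friction, which would otherwise allow no smooth homogeneous equilibrium with $F\not\equiv0$.

For $\kappa=0$, (1.1) is the Euler–Vlasov–Fokker–Planck (Euler–VFP) system for thin sprays. For $\kappa>0$, the phases are coupled in the principal part of the system. To our knowledge, global existence of non-homogeneous solutions near equilibrium has not been proved for any thick spray model, viscous or inviscid. We prove it for (1.1), and then study the limit $\kappa\to0$ and the large-time behavior.

### 1.1. Brief review of earlier results on thin and thick sprays

For thin sprays without diffusion, Baranger and Desvillettes [2] constructed local classical solutions. With diffusion, global solutions near equilibrium were obtained by Carrillo, Duan and Moussa [6] for an incompressible inviscid fluid, and by Duan and Liu [7] for (1.1) with $\kappa=0$ and $\gamma=1$. Li, Ni and Wang [15] treated $\gamma=\rho$ uniformly in the viscosity and justified the global inviscid limit. Later works cover thermal effects [16], the low Mach number limit [17] and critical spaces [18]. In all of them, the coupling terms contain no spatial derivative.

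For thick sprays, Buet, Després and Desvillettes [5] proved linear stability of homogeneous, radially decreasing profiles. Ertzbischoff and Han-Kwan [9] proved local well-posedness for a viscous gas under a Penrose condition. They pointed out that the estimate of [5] does not yield a nonlinear result, and they left the inviscid case open. Local solutions for an inviscid gas were obtained in [10] after regularizing the singular couplings by convolution.

Bian, Després, Fournet and Grenier [3] studied the Landau damping of sound in thick sprays, an effect found by Buet, Després and Fournet. They showed that sound waves are damped or amplified according to the slope of $F$ at the sound speed, and that amplification makes the frictionless model linearly ill-posed. The models in [3, 5, 9, 10] have no velocity diffusion.

### 1.2. Main results

We work near $(\rho,u,F)=(\rho_*,0,M)$, where $M=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $\gamma(\rho_*)=1$. Scaling and Galilean invariance reduce any Maxwellian equilibrium, with any positive diffusion constant, to this case. Then $\kappa$ is the equilibrium volume fraction of the particles. We fix any $\kappa_0<1$ and let $0\le\kappa\le\kappa_0$.

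Set

$$
c=\sqrt{P'(\rho)},\quad \sigma=\int_{\rho_*}^{\rho}\frac{\sqrt{P'(r)}}{r}\,dr,\quad F=M+\sqrt Mf,\quad a=\int\sqrt Mf\,dv,\quad b=\int v\sqrt Mf\,dv .
$$

Thus $\rho,c,\gamma$ are smooth functions of $\sigma$ near $0$, and $\alpha=1-\kappa-\kappa a$. Let

$$
A=\nabla_v+\tfrac v2,\qquad A^*=-\nabla_v+\tfrac v2,\qquad \mathcal L=-A^*\cdot A .
$$

The kinetic equation gives $\partial_ta+\operatorname{div}b=0$. Hence (1.1) is equivalent to the following system for $W=(\sigma,u,f)$:

$$
\left\{\begin{aligned}
&\partial_t\sigma+u\cdot\nabla\sigma+c\operatorname{div}u+\frac{\kappa c}{\alpha}(\operatorname{div}b-u\cdot\nabla a)=0,\\
&\partial_tu+u\cdot\nabla u+c\nabla\sigma=\frac{\gamma}{\alpha\rho}(b-u-au),\\
&\partial_tf+v\cdot\nabla f=\gamma\mathcal Lf+(\gamma u-\kappa\rho c\nabla\sigma)\cdot(v\sqrt M+A^*f).
\end{aligned}\right.\tag{1.2}
$$

We write $\mathbf Pf=(a+b\cdot v)\sqrt M$ and $f^\perp=f-\mathbf Pf$, and put

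$$
c_*=\sqrt{P'(\rho_*)},\qquad \alpha_*=1-\kappa,\qquad r_*=\alpha_*\rho_*,\qquad \lambda=\kappa\rho_*c_* .
$$

Let $V^j$ be the space with norm $|g|_j=\|(1-\mathcal L)^{j/2}g\|_{L^2_v}$. Let $\mathcal V^j$ be the space of triples $Z=(s,y,g)\in\mathbb C\times\mathbb C^3\times V^j$, with

$$
|Z|_j^2=r_*(|s|^2+|y|^2)+|g|_j^2 .
$$

The norms of $H^m_x(V^j)$ and $H^m_x(\mathcal V^j)$ are denoted by $\|\cdot\|_{m,j}$. Our solution space $X$ consists of the real elements of $H^3(\mathcal V^0)\cap H^2(\mathcal V^2)$. The energy and dissipation functionals are

$$
\mathcal E(W)=\|W\|_{3,0}^2+\|f\|_{2,2}^2,\qquad
\mathcal D(W)=\|b-u\|_{L^2}^2+\|\nabla W\|_{2,1}^2+\|f^\perp\|_{2,3}^2 .
$$

The first result gives global solutions, with bounds independent of $\kappa$.

**Theorem 1.1.** *There are $\varepsilon_0,C>0$, depending only on $P,\gamma,\rho_*,\kappa_0$, with the following property. If $W_0\in X$ and $\mathcal E(W_0)\le\varepsilon_0$, then (1.2) has a unique solution $W\in C([0,\infty);X)$ with $W(0)=W_0$. It satisfies*

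$$
\sup_{t\ge0}\mathcal E(W)+\int_0^\infty\Big(\mathcal D(W)+\kappa^2\|\nabla^3\sigma\|_{H^{1/2}}^2+\|\nabla^3f\|_{1/2,-1}^2\Big)dt\le C\mathcal E(W_0).\tag{1.3}
$$

*The functions $\rho$ and $\alpha$ are bounded away from zero, and $F\ge0$ if $F_0\ge0$. Two such solutions satisfy*

$$
\|(W-\widetilde W)(t)\|_{0,0}\le Ce^{Ct}\|W_0-\widetilde W_0\|_{0,0}.\tag{1.4}
$$

The second result compares different volume fractions for all time.

**Theorem 1.2.** *Let $W$ and $\widetilde W$ be solutions from Theorem 1.1 with parameters $\kappa,\tilde\kappa\in[0,\kappa_0]$. Then, for $0\le t_1\le t_2$,*

$$
\|\nabla(W-\widetilde W)(t_2)\|_{1,0}\le C\big(\|\nabla(W-\widetilde W)(t_1)\|_{1,0}+|\kappa-\tilde\kappa|\big).\tag{1.5}
$$

*In particular, the thick spray solution $W^\kappa$ and the Euler–VFP solution $W^0$ with the same data satisfy $\sup_{t,x}|W^\kappa-W^0|_0\le C\kappa$.*

The third result gives the decay rates of the heat equation.

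**Theorem 1.3.** *In Theorem 1.1, suppose also that $(\sigma_0,u_0)\in L^p$ and $f_0\in L^2_v(L^p_x)$ for some $1\le p<2$. Then*

$$
\mathcal E(W(t))^{1/2}+(1+t)^{1/2}\|\nabla W(t)\|_{1,0}\le C'(1+t)^{-\frac32(\frac1p-\frac12)} .
$$

*The $L^p$ norms need not be small. The constant $C'$ depends on them, but not on $\kappa$.*

**Remark 1.1.** For $\kappa>0$, (1.3) shows that $\rho(t)-\rho_*\in H^{7/2}$ for almost every $t$, although the gas is inviscid and its initial density is only in $H^3$.

**Remark 1.2.** The proofs use the velocity diffusion. They do not address the local Cauchy problem without diffusion raised in [3, 9]. However, diffusion and friction are of lower order under the scaling $(t,x)\mapsto(kt,kx)$, $k\to\infty$. So (1.1) has the same singular principal part as the model in [3].

### 1.3. Difficulties and strategy of the proofs

We start from the mechanism used by Li, Ni and Wang [15], which goes back to [6, 7]. Friction dissipates $b-u$, the Fokker–Planck operator dissipates $f^\perp$, and the moment equations then control $\nabla b$. This controls $\nabla u$ without viscosity. Lemma 3.1 extends the mechanism to all $\kappa\le\kappa_0$.

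This does not close the estimates when $\kappa>0$. The third-order energy identity contains

$$
\kappa\iint \rho c\,\nabla\partial^\beta\sigma\cdot A^*f\;\partial^\beta f\,dv\,dx,\qquad|\beta|=3,
$$

which has one derivative too many. We place half of it on $\kappa\partial^\beta\sigma$ and half on a velocity average of $\partial^\beta f$.

Velocity averaging [12] provides the second half, provided the first is known. We use a multiplier proof of averaging, in the spirit of [1, 14]. Averaging effects also underlie the local theories in [9, 13].

To obtain the first half, we transfer the particle dissipation to the gas a second time. A pressure wave with frequency $k$ and phase speed $\zeta$ drives the particles in the resonant layer of width $k^{-1/3}$, the classical hypoelliptic scale [4]. Testing the kinetic equation on this layer bounds $k^{1/2}\kappa\hat\sigma$ by the Fokker–Planck dissipation. The bound degenerates for small and large $|\zeta|$, but there the acoustic system can be inverted. This is Lemma 3.2, the main new estimate. It gives no gain for the vorticity, and none is needed.

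### 1.4. Outline of the paper

Section 2 fixes notation and describes the nonlinear terms. Section 3 contains the linear estimates. Theorems 1.1, 1.2 and 1.3 are proved in Sections 4, 5 and 6. Section 7 treats the torus.

## 2. Preliminaries

### 2.1. Notation

The constants $C,\nu>0$, and those implicit in $\lesssim$ and $\sim$, depend only on $P,\gamma,\rho_*,\kappa_0$. The number $\delta>0$ is small in terms of the same quantities.

The scalar products of $V^0$ and $\mathcal V^0$, and the corresponding dualities, are $\langle\cdot,\cdot\rangle$ and $(\cdot|\cdot)$. Unless stated otherwise, $\|Z\|_{L^p}$ is the $L^p_x$ norm of $|Z|_0$. The Fourier transform in $x$ is $\hat Z=\mathcal FZ$, and $\langle\xi\rangle^2=1+|\xi|^2$. We set $Z^L=\mathbf 1_{|D|<1}Z$ and $J_n=\mathbf 1_{|D|\le n}$.

The operator $-\mathcal L$ has the eigenvalue $m$ on Hermite functions of degree $m$. Consequently:

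- $A_i$, $A_i^*$, $v_i$ and $\partial_{v_i}$ map $V^j$ boundedly to $V^{j-1}$;
- the embedding $V^{j+1}\subset V^j$ is compact;
- $|g|_1\sim|\nabla_vg|_0+|\langle v\rangle g|_0$, and $-\langle\mathcal Lg^\perp,g^\perp\rangle\ge\frac23|g^\perp|_1^2$.

The moments of $g$ are written $a^g,b^g$. For $Z=(s,y,g)$ we define

$$
\mathfrak d(Z)^2=|b^g-y|^2+|g^\perp|_1^2,\qquad\text{so that}\qquad |Z|_1\lesssim|Z|_0+\mathfrak d(Z).
$$

### 2.2. Useful inequalities

We use the Sobolev inequalities $\|h\|_{L^6}\lesssim\|\nabla h\|_{L^2}$ and $\|h\|_{L^\infty}\lesssim\|\nabla h\|_{H^1}$, also for Hilbert-valued $h$.

**Lemma 2.1.** *For $|m|\le1$,*

$$
\|\phi s\|_{m,1}\lesssim\|\phi\|_{2,1}\|s\|_{H^m},\qquad \|\langle g,\phi\rangle\|_{H^m}\lesssim\|\phi\|_{2,1}\|g\|_{m,-1}.
$$

*In particular, $\|\phi s\|_{H^m}\lesssim\|\phi\|_{H^2}\|s\|_{H^m}$ for scalar $\phi$.*

*Proof.* For $m=1$, both bounds follow from Hölder's inequality, with $\phi\in L^\infty$, $\nabla\phi\in L^3$ and $H^1\subset L^6$. The two maps are adjoint, which gives $m=-1$. Interpolation gives the remaining cases. ∎

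### 2.3. Structure of the nonlinear terms

We write (1.2) as

$$
\partial_tW+\mathbb LW=N(W):=-\mathbb B(W)W+\mathbb G(W)W.\tag{2.1}
$$

With $Z=(s,y,g)$ and $c_1=c-c_*$, the operators are

$$
\mathbb LZ=\Big(c_*\operatorname{div}y+\frac\lambda{r_*}\operatorname{div}b^g,\;\; c_*\nabla s-\frac{b^g-y}{r_*},\;\; v\cdot\nabla g+(\lambda\nabla s-y)\cdot v\sqrt M-\mathcal Lg\Big),
$$

$$
\mathbb B(W)Z=\Big(u\cdot\nabla s+c_1\operatorname{div}y+\kappa\sum_i\langle\partial_ig,\Phi_i\rangle,\;\; u\cdot\nabla y+c_1\nabla s,\;\;\kappa\Psi\cdot\nabla s\Big),
$$

$$
\mathbb G(W)Z=\Big(0,\;\;\Big(\frac\gamma{\alpha\rho}-\frac1{r_*}\Big)(b^g-y)-\frac{\gamma a^gu}{\alpha\rho},\;\;(\gamma-1)(\mathcal Lg+y\cdot v\sqrt M)+\gamma u\cdot A^*g\Big),
$$

where

$$
\Phi=\Big(\frac c\alpha(v-u)-\frac{c_*}{\alpha_*}v\Big)\sqrt M,\qquad \Psi=(\rho c-\rho_*c_*)v\sqrt M+\rho cA^*f .
$$

In the next two lemmas, $\mathcal E(W),\mathcal E(\widetilde W)\le\delta^2$ and $Z=W-\widetilde W$.

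**Lemma 2.2.** *We have*

$$
\|\Phi\|_{2,1}+\|\Psi\|_{2,1}\lesssim\delta,\qquad\|\mathbb B(W)Y\|_{-1,-1}\lesssim\delta\|Y\|_{0,0}.\tag{2.2}
$$

*For $1\le|\beta|\le3$,*

$$
\|\partial^\beta N(W)+\mathbb B(W)\partial^\beta W\|_{0,-1}\lesssim\delta\|\nabla W\|_{2,1}.\tag{2.3}
$$

*For $|\beta|=2$, with $\Lambda=\|\nabla(W,\widetilde W)\|_{2,0}+\|\nabla(W,\widetilde W)\|_{1,1}$,*

$$
\|\partial^\beta(N(W)-N(\widetilde W))+\mathbb B(W)\partial^\beta Z\|_{0,-1}\lesssim\Lambda\|\nabla Z\|_{1,1}.\tag{2.4}
$$

*Proof.* The first bound holds because $H^2$ is an algebra and $\|A^*f\|_{2,1}\lesssim\|f\|_{2,2}$.

Write $\mathbb B(W)=\sum_iB_i(W)\partial_i$. The operators $B_i(W):\mathcal V^0\to\mathcal V^{-1}$ and $\mathbb G(W):\mathcal V^1\to\mathcal V^{-1}$ vanish at $W=0$. They are smooth functions of the value $W(x)$, with bounded derivatives on a small real ball of $\mathcal V^0$. Let $h$ be one of them and let $\tilde h=h(W)-h(\widetilde W)$. The chain rule and the Sobolev inequalities give, in operator norm,

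$$
\begin{gathered}
\|h(W)\|_{L^\infty}+\|\nabla h(W)\|_{L^2\cap L^\infty}+\|\nabla^2h(W)\|_{L^2\cap L^6}+\|\nabla^3h(W)\|_{L^2}\lesssim\|\nabla W\|_{2,0},\\
\|\tilde h\|_{L^\infty}+\|\nabla\tilde h\|_{L^2\cap L^6}+\|\nabla^2\tilde h\|_{L^2}\lesssim\|\nabla Z\|_{1,0}.
\end{gathered}
$$

The identity $B_i\partial_iY=\partial_i(B_iY)-(\partial_iB_i)Y$ now gives the second bound in (2.2).

The expression in (2.3) equals $-[\partial^\beta,\mathbb B(W)]W+\partial^\beta(\mathbb G(W)W)$. By Leibniz' rule, each term is a product of two factors of order at most three. For the orders $(2,2)$ we use $L^3\times L^6$. Otherwise one factor has order at most one, and we use $L^\infty\times L^2$, with a differentiated factor in $L^2$. This proves (2.3).

For (2.4), we apply Leibniz' rule to

$$
N(W)-N(\widetilde W)=-\mathbb B(W)Z-(\mathbb B(W)-\mathbb B(\widetilde W))\widetilde W+\mathbb G(W)Z+(\mathbb G(W)-\mathbb G(\widetilde W))\widetilde W.\tag{2.5}
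$$

After the cancellation of $\mathbb B(W)\partial^\beta Z$, each term contains $Z$ or $\tilde h$ with zero, one or two derivatives. We put this factor in $L^\infty$, $L^6$ or $L^2$, and the other factor in $L^2$, $L^3$ or $L^\infty$, respectively. ∎

At low frequencies, the quadratic terms without derivatives must be separated. Set

$$
N''(W)=(0,\,-r_*^{-1}au,\,u\cdot A^*\mathbf Pf),\qquad N'=N-N'',\qquad \mathcal K=\{(s,y,g):s=a^g=0,\ r_*y+b^g=0\}.
$$

**Lemma 2.3.** *The map $N''$ is a bounded quadratic map on $\mathcal V^0$ with values in $\mathcal K$. For $Y\in\mathcal K$ and any $Y'$, one has $|(Y|Y')|\lesssim|Y|_0\mathfrak d(Y')$. Moreover, pointwise in $x$,*

$$
|N'(W)-N'(\widetilde W)|_{-1}\lesssim|W|_0\big(|\nabla Z|_0+\mathfrak d(Z)\big)+|Z|_0\big(|\nabla\widetilde W|_0+\mathfrak d(\widetilde W)+|W|_0^2+|\widetilde W|_0^2\big).\tag{2.6}
$$

*Proof.* We have

$$
u\cdot A^*\mathbf Pf=au\cdot v\sqrt M+\sum_{i,j}u_ib_j(v_iv_j-\delta_{ij})\sqrt M,
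$$

and $\mathbf P$ annihilates the sum. Hence $N''(W)\in\mathcal K$. For $Y=(0,y,g)\in\mathcal K$ and $Y'=(s',y',g')$,

$$
(Y|Y')=b^g\cdot\overline{(b^{g'}-y')}+\langle g^\perp,g'^\perp\rangle .
$$

Finally, $N'(W)+\mathbb B(W)W$ equals

$$
\Big(0,\;\Big(\frac\gamma{\alpha\rho}-\frac1{r_*}\Big)(b-u-au),\;(\gamma-1)\big(\mathcal Lf^\perp+(u-b)\cdot v\sqrt M+u\cdot A^*\mathbf Pf\big)+\gamma u\cdot A^*f^\perp\Big).
$$

Thus each term of $N'$ is either cubic, or a smooth coefficient vanishing at $W=0$ applied to $\nabla W$, $b-u$ or $f^\perp$. This gives (2.6). ∎

## 3. Analysis of the Linearized Thick Spray System

### 3.1. Dissipation produced by friction

Let $\mathbb L(\xi)$ be the symbol of $\mathbb L$. We use compensating functionals, as in [7, 15, 21].

**Lemma 3.1.** *There are quadratic forms $E_\xi(Z)\sim|Z|_0^2$ with the following property. If $Z\in L^2_t(\mathcal V^1)$ solves $\dot Z+\mathbb L(\xi)Z=R\in L^2_t(\mathcal V^{-1})$, then*

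$$
\dot E_\xi+\nu D_\xi\le2\operatorname{Re}(R|Z)+C\langle\xi\rangle^{-2}|R|_{-1}^2,\qquad D_\xi:=\mathfrak d(Z)^2+\frac{|\xi|^2}{\langle\xi\rangle^2}|Z|_0^2.\tag{3.1}
$$

*If $R=R'+R''$ with $R''\in\mathcal K$, then*

$$
\dot E_\xi+\nu D_\xi\lesssim|R'|_{-1}|Z|_0+|R'|_{-1}^2+|R''|_0^2.\tag{3.2}
$$

*Proof.* Write $a,b$ for $a^g,b^g$. The first-order part of $\mathbb L(\xi)$ is skew-adjoint, so

$$
\operatorname{Re}(\mathbb L(\xi)Z|Z)=|b-y|^2-\langle\mathcal Lg^\perp,g^\perp\rangle\ge\tfrac23\mathfrak d(Z)^2.\tag{3.3}
$$

Let $\Gamma_{ij}=\langle g,(v_iv_j-\delta_{ij})\sqrt M\rangle$, so that $|\Gamma|\lesssim|g^\perp|_0$. Let $\varpi=\langle\xi\rangle\mathfrak d(Z)+|R|_{-1}$. The fluid equations and the moments of the kinetic equation give

$$
\begin{gathered}
\dot\Gamma_{ij}=-i(\xi_ib_j+\xi_jb_i)+O(\varpi),\qquad \dot b=-i\xi(a+\lambda s)+O(\varpi),\\
\dot y=-ic_*\xi s+O(\varpi),\qquad |\dot a|+|\dot s|\lesssim|\xi||b|+\varpi .
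\end{gathered}
$$

In the last bound we used $|y|\le|b|+|b-y|$. Define

$$
K_1=\operatorname{Re}\sum_{i,j}\Gamma_{ij}\overline{i(\xi_ib_j+\xi_jb_i)},\qquad K_2=\operatorname{Re}\big[b\cdot\overline{i\xi(a+\lambda s)}+y\cdot\overline{i\xi s}\big].
$$

Differentiation gives

$$
\begin{aligned}
\dot K_1&\le-2|\xi|^2|b|^2+C|\xi||Z|_0\varpi,\\
\dot K_2&\le-|\xi|^2\big(|a+\lambda s|^2+c_*|s|^2\big)+C|\xi|^2|b|^2+C|\xi||Z|_0\varpi .
\end{aligned}
$$

We also have $|Z|_0\lesssim|a+\lambda s|+|s|+|b|+\mathfrak d(Z)$. For a small fixed $\tau_1>0$, the form $K=K_1+\tau_1K_2$ therefore satisfies

$$
\dot K+\nu|\xi|^2|Z|_0^2\lesssim\varpi^2,\qquad |K|\lesssim|\xi||Z|_0^2 .
$$

By (3.3), the form $E_\xi=|Z|_0^2+\tau_2\langle\xi\rangle^{-2}K$ satisfies (3.1) for a small fixed $\tau_2>0$. Lemma 2.3 and Young's inequality then give (3.2). ∎

### 3.2. Smoothing produced by resonant particles

**Lemma 3.2.** *Let $k\ge1$, $\omega\in\mathbb S^2$ and $w=v\cdot\omega$. Suppose that $q,z\in H^1(0,T)$ and $g\in L^2(0,T;V^1)\cap H^1(0,T;V^{-1})$ solve*

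$$
\left\{\begin{aligned}
&\dot q+ikc_*z+ik\lambda^2r_*^{-1}\langle g,w\sqrt M\rangle=h_1,\\
&\dot z+ikc_*q=h_2,\\
&\dot g+ikwg+ikq\,w\sqrt M=h_3+H .
\end{aligned}\right.\tag{3.4}
$$

*Then, uniformly in $k,\omega,T$ and $\kappa$,*

$$
k\int_0^T\big(|q|^2+|z|^2+|g|_{-1}^2\big)dt\lesssim\mathcal Q,
$$

*where*

$$
\mathcal Q=\sum_{t\in\{0,T\}}\big(|q|^2+|z|^2+|g|_0^2\big)(t)+\int_0^T\Big(|g|_1^2+|H|_{-1}^2+\frac{|h_1|^2+|h_2|^2+|h_3|_1^2}{k}\Big)dt .
$$

*Proof.* **Step 1: velocity averaging.** Let $D_w=-i\omega\cdot\nabla_v$ and $\mathcal M=\arctan D_w$. This operator is bounded and self-adjoint on $V^0$. It is also bounded on $V^1$, because it commutes with $\nabla_v$ and $[v,\mathcal M]=i\omega\langle D_w\rangle^{-2}$. The same commutator gives

$$
\begin{aligned}
\frac d{dt}\langle g,\mathcal Mg\rangle+k|\langle D_w\rangle^{-1}g|_0^2&=2\operatorname{Re}\langle H+h_3-ikqw\sqrt M,\mathcal Mg\rangle\\
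&\lesssim|H|_{-1}|g|_1+(|h_3|_1+k|q|)|g|_{-1}.
\end{aligned}
$$

By duality, $|g|_{-1}\lesssim|\langle D_w\rangle^{-1}g|_0$. Integration and Young's inequality yield

$$
k\int_0^T|g|_{-1}^2dt\le C_1k\int_0^T|q|^2dt+C\mathcal Q.\tag{3.5}
$$

**Step 2: small and large phase speeds.** For $\zeta\in\mathbb R$, set

$$
\check\phi(\zeta)=k\int_0^Te^{ik\zeta t}\phi(t)\,dt,\qquad\phi^\partial(\zeta)=\phi(0)-e^{ik\zeta T}\phi(T).
$$

Plancherel's theorem reads $\int|\check\phi|^2d\zeta=2\pi k\int_0^T|\phi|^2dt$. The first two equations in (3.4) give

$$
i(c_*^2-\zeta^2)\check q=\zeta\Big(\frac{\check h_1}k+q^\partial-\frac{i\lambda^2}{r_*}\langle\check g,w\sqrt M\rangle\Big)+c_*\Big(\frac{\check h_2}k+z^\partial\Big).
$$

Let $0<\eta\le\frac12\min\{c_*,c_*^{-1}\}$ and $I=\{\eta\le|\zeta|\le\eta^{-1}\}$. Outside $I$,

$$
\frac{|\zeta|}{|c_*^2-\zeta^2|}\lesssim\eta,\qquad\frac{1+|\zeta|}{|c_*^2-\zeta^2|}\lesssim\frac1{\langle\zeta\rangle}.
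$$

Since $\langle\zeta\rangle^{-1}\in L^2\cap L^\infty$, we obtain

$$
\int_{\mathbb R\setminus I}|\check q|^2d\zeta\le C_2\eta^2k\int_0^T|g|_{-1}^2dt+C\mathcal Q,\tag{3.6}
$$

with $C_2$ independent of $\eta$. We now fix $\eta$ so that $C_1C_2\eta^2\le\pi$. Later constants may depend on this choice.

**Step 3: the resonant layer.** The third equation in (3.4) becomes

$$
i(w-\zeta)\check g+i\check q\,w\sqrt M=k^{-1}(\check h_3+\check H)+g^\partial.\tag{3.7}
$$

Write $v=w\omega+v'$ and $M=M_1(w)M_2(v')$, with normalized Gaussian factors. Choose an even function $0\le\chi\in C_c^\infty(-1,1)$ with integral one. For $\zeta\in I$, put

$$
\ell=\tfrac\eta2k^{-1/3},\qquad\chi_\ell=\ell^{-1}\chi(\cdot/\ell),\qquad\varphi_\zeta(v)=\chi_\ell(w-\zeta)\sqrt{M_2(v')}.
$$

On the support of $\varphi_\zeta$, the variable $w$ has a fixed sign and $\eta/2\le|w|\le\eta^{-1}+1$. Hence

$$
|\langle w\sqrt M,\varphi_\zeta\rangle|\gtrsim1,\qquad|\varphi_\zeta|_1\lesssim\ell^{-3/2}\lesssim k^{1/2}.
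$$

As $\chi$ is even, $r\chi(r)=\Theta'(r)$ for some $\Theta\in C_c^\infty(-1,1)$. Thus

$$
(w-\zeta)\varphi_\zeta=\partial_w\Big[\ell\,\Theta\Big(\frac{w-\zeta}\ell\Big)\sqrt{M_2}\Big].
$$

Integration by parts gives

$$
|\langle(w-\zeta)\check g,\varphi_\zeta\rangle|\lesssim\ell^{3/2}|\partial_w\check g|_0\lesssim k^{-1/2}|\check g|_1 .
$$

For any $h$, let $h^\flat(w)=\int h\sqrt{M_2}\,dv'$. Then $\langle h,\varphi_\zeta\rangle=(h^\flat*\chi_\ell)(\zeta)$. The embedding $H^1(\mathbb R)\subset L^\infty(\mathbb R)$ and Young's convolution inequality give

$$
|\langle h,\varphi_\zeta\rangle|\lesssim|h|_1,\qquad\int_I|\langle h,\varphi_\zeta\rangle|^2d\zeta\le|h|_0^2 .
$$

Testing (3.7) against $\varphi_\zeta$, we find for $\zeta\in I$ that

$$
|\check q|\lesssim k^{-1/2}\big(|\check g|_1+|\check H|_{-1}\big)+k^{-1}|\check h_3|_1+|\langle g(0),\varphi_\zeta\rangle|+|\langle g(T),\varphi_\zeta\rangle| .
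$$

By Plancherel's theorem,

$$
\int_I|\check q|^2d\zeta\lesssim\mathcal Q.\tag{3.8}
$$

**Step 4: conclusion.** From (3.5), (3.6), (3.8) and the choice of $\eta$,

$$
2\pi k\int_0^T|q|^2dt\le\pi k\int_0^T|q|^2dt+C\mathcal Q .
$$

This bounds $q$, and then (3.5) bounds $g$. The bound for $z$ follows by integrating

$$
c_*k|z|^2\le\frac d{dt}\operatorname{Re}(iq\bar z)+c_*k|q|^2+\big(Ck|g|_{-1}+|h_1|\big)|z|+|h_2||q|
$$

and using Young's inequality. ∎

### 3.3. An estimate without loss of derivatives

For $Z=(s,y,g)$, define

$$
\mathcal S(Z)=\kappa^2\|s\|_{H^{1/2}}^2+\kappa^2\|\operatorname{div}y\|_{H^{-1/2}}^2+\|g\|_{1/2,-1}^2 .
$$

**Proposition 3.3.** *Let $\mathcal E(W)\le\delta^2$ on $[t_1,t_2]$, and let $J$ be $J_n$ or the identity. Suppose that a real function $Z=JZ\in L^2(t_1,t_2;H^1(\mathcal V^1))$ solves*

$$
\partial_tZ+\mathbb LZ+J\mathbb B(W)Z=R\in L^2(t_1,t_2;L^2(\mathcal V^{-1})).
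$$

*Then, uniformly in $J$ and the interval,*

$$
\sup_{[t_1,t_2]}\|Z\|_{0,0}^2+\int_{t_1}^{t_2}\big(\|Z\|_{0,1}^2+\mathcal S(Z)\big)dt\lesssim\|Z(t_1)\|_{0,0}^2+\int_{t_1}^{t_2}\big(\|R\|_{0,-1}^2+\|Z^L\|_{0,0}^2\big)dt.\tag{3.9}
$$

*Proof.* Denote the right-hand side by $\mathcal R$. The terms of $\mathbb B(W)$ without a factor $\kappa$ form a symmetric first-order operator, whose coefficients have $W^{1,\infty}$ norm $O(\delta)$. For the other two terms, Lemma 2.1 and (2.2) give

$$
\sum_i\|\langle\partial_ig,\Phi_i\rangle\|_{H^{-1/2}}+\|\kappa\Psi\cdot\nabla s\|_{-1/2,1}\lesssim\delta\,\mathcal S(Z)^{1/2}.\tag{3.10}
$$

Pairing these with $\kappa s$ and $g$, respectively, we obtain

$$
\Big|\int(J\mathbb B(W)Z|Z)\,dx\Big|\lesssim\delta\big(\|Z\|_{0,0}^2+\mathcal S(Z)\big).
$$

Now integrate (3.1) in $\xi$ and $t$, with source $R-J\mathbb B(W)Z$. The contribution of $\mathbb B(W)Z$ to the last term of (3.1) is bounded by (2.2). Also $|\hat Z|_1^2\lesssim D_\xi+\mathbf 1_{|\xi|<1}|\hat Z|_0^2$. For small $\delta$, this yields

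$$
\sup\|Z\|_{0,0}^2+\int\|Z\|_{0,1}^2dt\lesssim\mathcal R+\delta\int\mathcal S(Z)\,dt.\tag{3.11}
$$

For $\xi=k\omega$ with $k\ge1$, the triple $(\lambda\hat s,\lambda\omega\cdot\hat y,\hat g)$ solves (3.4) with

$$
\begin{aligned}
h_1&=\lambda\mathcal F\Big[R_1-J\Big(u\cdot\nabla s+c_1\operatorname{div}y+\kappa\sum_i\langle\partial_ig,\Phi_i\rangle\Big)\Big],\\
h_2&=\lambda\omega\cdot\mathcal F\big[R_2+r_*^{-1}(b^g-y)-J(u\cdot\nabla y+c_1\nabla s)\big],\\
h_3&=-\mathcal FJ(\kappa\Psi\cdot\nabla s),\qquad H=\mathcal F\big[R_3+\mathcal Lg+y\cdot v\sqrt M\big].
\end{aligned}
$$

Only the divergence of $u\cdot\nabla y$ enters $h_2$, and

$$
\operatorname{div}(u\cdot\nabla y)=\operatorname{div}\big(u\operatorname{div}y+y\cdot\nabla u-y\operatorname{div}u\big).
$$

We may therefore replace $u\cdot\nabla y$ in $h_2$ by $u\operatorname{div}y$ plus a term of $L^2$ norm $O(\delta\|y\|_{L^2})$. Since $\lambda=\rho_*c_*\kappa$, Lemma 2.1 and (3.10) imply

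$$
\int_{|\xi|\ge1}\Big(|H|_{-1}^2+\frac{|h_1|^2+|h_2|^2+|h_3|_1^2}{|\xi|}\Big)d\xi\lesssim\|R\|_{0,-1}^2+\|Z\|_{0,1}^2+\delta^2\mathcal S(Z).
$$

We integrate Lemma 3.2 over $|\xi|\ge1$ and use $\mathcal S(Z^L)\lesssim\|Z\|_{0,0}^2$. This gives

$$
\int\mathcal S(Z)\,dt\lesssim\sup\|Z\|_{0,0}^2+\int\big(\|Z\|_{0,1}^2+\|R\|_{0,-1}^2+\delta^2\mathcal S(Z)\big)dt .
$$

All terms are finite by assumption. Combining this with (3.11) proves (3.9) for small $\delta$. ∎

## 4. Global Existence of Strong Solutions

We consider the truncated problems

$$
\partial_tW+\mathbb LW=J_nN(W),\qquad W(0)=J_nW_0.\tag{4.1}
$$

Let $Y_T$ be the space of real $W=J_nW$ in $C([0,T];H^2(\mathcal V^2))\cap L^2(0,T;H^2(\mathcal V^3))$, with $T\le1$. Write (4.1) as

$$
\partial_tW-(0,0,\mathcal Lf)=J_n(0,0,(\gamma-1)\mathcal Lf)+N_n(W).
$$

By Hermite expansion, the operator on the left has a bounded solution map into $Y_T$, for data in $H^2(\mathcal V^2)$ and sources in $L^2_tH^2(\mathcal V^1)$ in the range of $J_n$. The bound is independent of $n$ and $T$.

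On the ball of small radius $\delta_1$ in $Y_T$, the first source term has Lipschitz constant $C\delta_1$. The remainder $N_n$ loses at most one velocity index, so Bernstein's inequality gives it a Lipschitz constant $C_n\sqrt T$. The contraction principle now gives a solution on an interval whose length depends only on $n$, provided $\|W(0)\|_{2,2}$ is below a threshold independent of $n$. Moreover, $\mathcal E(W(t))$ is continuous.

### 4.1. A priori estimates

In this subsection, $W$ solves (4.1), $\mathcal E(W)\le\delta^2$ on $[0,T]$, and $0\le t_1\le t_2\le T$. Time integrals are over $[t_1,t_2]$. We begin with the $L^2$ estimate.

**Lemma 4.1.** *We have*

$$
\|W(t_2)\|_{0,0}^2+\int\big(\|\mathfrak d(W)\|_{L^2}^2+\|\nabla W^L\|_{0,0}^2\big)dt\lesssim\|W(t_1)\|_{0,0}^2+\delta\int\mathcal D\,dt .
$$

*Proof.* By (2.6) with $\widetilde W=0$,

$$
|N'(W)|_{-1}\lesssim|W|_0\,\mathfrak m,\qquad \mathfrak m:=|\nabla W|_0+\mathfrak d(W)+|W|_0^2,\qquad\|\mathfrak m\|_{L^2}^2\lesssim\min\{\mathcal E,\mathcal D\}.\tag{4.2}
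$$

Here we used $\|W\|_{L^4}^2\le\|W\|_{L^3}\|W\|_{L^6}\lesssim\delta\|\nabla W\|_{0,0}$. It follows that

$$
\|N'\|_{L^{6/5}(\mathcal V^{-1})}+\|N'\|_{0,-1}+\|N''\|_{0,0}\lesssim\delta\mathcal D^{1/2}.
$$

The embedding $L^{6/5}\subset\dot H^{-1}$ gives $\int|\hat N'|_{-1}|\hat W|_0\,d\xi\lesssim\delta\mathcal D$. We conclude by integrating (3.2) in $\xi$ and $t$. ∎

Next, we estimate the spatial derivatives.

**Lemma 4.2.** *We have*

$$
\|\nabla W(t_2)\|_{2,0}^2+\int\big(\|\nabla W\|_{2,1}^2+\mathcal S(\nabla^3W)\big)dt\lesssim\|\nabla W(t_1)\|_{2,0}^2+\int\|\nabla W^L\|_{0,0}^2dt .
$$

*Proof.* Apply Proposition 3.3 to $Z=\partial^\beta W$ for $1\le|\beta|\le3$, and sum. By (2.3), the sources contribute at most $C\delta^2\int\|\nabla W\|_{2,1}^2dt$, which is absorbed. ∎

The bound for $\Psi$ in (2.2) requires velocity regularity, which we now propagate.

**Lemma 4.3.** *We have*

$$
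\|f^\perp(t_2)\|_{2,2}^2+\int\|f^\perp\|_{2,3}^2dt\lesssim\|f^\perp(t_1)\|_{2,2}^2+\int\|\nabla W\|_{2,0}^2dt .
$$

*Proof.* Let $Q=(1-\mathcal L)(\mathbf I-\mathbf P)$, $h=Qf$ and $U=\gamma u-\kappa\rho c\nabla\sigma$. Since $Q$ commutes with $\mathcal L$ and $Q(v\sqrt M)=0$,

$$
\partial_th+v\cdot\nabla h-\mathcal Lh=J_n\big[(\gamma-1)\mathcal Lh+U\cdot QA^*f\big]-[Q,v]\cdot\nabla f.\tag{4.3}
$$

The operator $QA^*$ maps $V^2$ to $V^{-1}$. The commutator $[Q,v]$ maps $V^0$ to $V^{-1}$, because $[\mathcal L,v]=2\nabla_v$ and $\mathbf P$ projects onto finitely many Hermite functions. Also,

$$
\|Uf\|_{2,2}\lesssim\|\nabla U\|_{H^1}\|f\|_{2,2}\lesssim\delta\|\nabla W\|_{2,0}.
$$

Thus the right-hand side of (4.3) has $H^2(V^{-1})$ norm at most $C\delta\|h\|_{2,1}+C\|\nabla W\|_{2,0}$. Take the $H^2(V^0)$ scalar product with $h$. Since $\mathbf Ph=0$,

$$
\frac d{dt}\|h\|_{2,0}^2+\|h\|_{2,1}^2\lesssim\|\nabla W\|_{2,0}^2 .
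$$

This proves the claim, as $\|h\|_{2,j}=\|f^\perp\|_{2,j+2}$. ∎

### 4.2. Proof of Theorem 1.1

**Existence.** We add Lemmas 4.1, 4.2 and 4.3 with successively smaller weights, and then fix $\delta$ small. Since $\mathcal E\sim\|W\|_{3,0}^2+\|f^\perp\|_{2,2}^2$, we obtain

$$
\mathcal E(t_2)+\int_{t_1}^{t_2}\big(\mathcal D+\mathcal S(\nabla^3W)\big)dt\le C_0\mathcal E(t_1).\tag{4.4}
$$

If $2C_0\varepsilon_0\le\delta^2$, a continuity argument shows that the solution $W_n$ of (4.1) is global and satisfies (4.4) for all $t_1\le t_2$.

The sequence $W_n$ is bounded in $L^\infty_tX$, and $\partial_tW_n$ and $N(W_n)$ are bounded in $L^\infty_tL^2(\mathcal V^0)$. The space $X$ embeds compactly in $C_{\rm loc}(\mathcal V^1)\cap H^1_{\rm loc}(\mathcal V^1)$. By the Arzelà–Ascoli theorem, a subsequence converges in this space, locally uniformly in time, to some $W$.

Then $N(W_n)\to N(W)$ in $L^2_{\rm loc}(\mathcal V^{-1})$, and so $J_nN(W_n)\rightharpoonup N(W)$. Hence $W$ solves (1.2) with datum $W_0$. By lower semicontinuity it satisfies (4.4) with $t_1=0$. This gives (1.3) and the lower bounds on $\rho$ and $\alpha$.

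**Continuity in time.** For $|\beta|=3$, the function $Z=(s,y,g)=\partial^\beta W$ solves

$$
\partial_tZ+\mathbb SZ=R+(\kappa e_1,0,e_3),\qquad\mathbb SZ=(u\cdot\nabla s+c\operatorname{div}y,\;u\cdot\nabla y+c\nabla s,\;v\cdot\nabla g).
$$

By (1.3), (2.3) and Lemma 2.1,

$$
R\in L^2_tL^2(\mathcal V^{-1}),\qquad e_1\in L^2_tH^{-1/2},\qquad e_3\in L^2_tH^{-1/2}(V^1).
$$

By (1.3), $Z$, $\kappa s$ and $g$ lie in the respective dual spaces.

Let $Z_\epsilon$ be a mollification of $Z$ in $x$. The coefficients $u,c$ are Lipschitz, so Friedrichs' commutator lemma gives $\mathbb SZ_\epsilon-(\mathbb SZ)_\epsilon\to0$ in $L^2_tL^2(\mathcal V^0)$. Since $\mathbb S$ is symmetric, the energy identity for $Z_\epsilon-Z_{\epsilon'}$ shows that $Z_\epsilon$ is Cauchy in $C([0,T];L^2(\mathcal V^0))$ for each $T$. The same argument applies in $H^2(V^0)$ to (4.3) without $J_n$. Therefore $W\in C([0,\infty);X)$.

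**Uniqueness.** Let $W,\widetilde W$ be solutions with energies at most $\delta^2$, and let $Z=W-\widetilde W$. By (2.5),

$$
\partial_tZ+\mathbb LZ+\mathbb B(W)Z=R,\qquad|R|_{-1}\lesssim|W|_0|Z|_1+|Z|_0\big(|\nabla\widetilde W|_0+|\widetilde W|_1\big)\lesssim\delta|Z|_1 .
$$

Proposition 3.3 and Gronwall's inequality give (1.4). The constructed solution has energy at most $\delta^2/2$. Any solution in $C([0,T];X)$ that agrees with it at some time thus has energy at most $\delta^2$ for a short time afterwards. Uniqueness follows.

**Nonnegativity.** The function $\phi=\sqrt M+f$ solves

$$
\partial_t\phi+v\cdot\nabla\phi=\gamma\mathcal L\phi+U\cdot A^*\phi,
$$

where $U$ is bounded. Its negative part satisfies $\phi_-\le|f|$ and $|\nabla_v\phi_-|\le|\nabla_vf|+|vf|$, so it is an admissible test function. We get

$$
\frac12\frac d{dt}\iint\phi_-^2+\iint\gamma|A\phi_-|^2=\iint\phi_-\,U\cdot A\phi_- .
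$$

If $F_0\ge0$, Young's and Gronwall's inequalities give $\phi_-=0$. ∎

## 5. Justification of the Thin-Spray Limit

*Proof of Theorem 1.2.* Let $\mathbb L$ and $N$ correspond to the parameter $\kappa$. The difference $Z=W-\widetilde W$ solves

$$
\partial_tZ+\mathbb LZ=N(W)-N(\widetilde W)+e,
$$

where $e$ is the change in $(N-\mathbb L)(\widetilde W)$ when the parameter passes from $\tilde\kappa$ to $\kappa$. Every term of (1.2) that depends on $\kappa$ does so smoothly, and contains a factor $\nabla W$ or $b-u-au$. The $H^2$ product estimates therefore give

$$
\|e\|_{2,-1}\lesssim|\kappa-\tilde\kappa|\,\mathcal D(\widetilde W)^{1/2}.
$$

Set $\mathcal D_+=\mathcal D(W)+\mathcal D(\widetilde W)$ and

$$
\mathcal X=\|\nabla Z\|_{1,0},\qquad\mathcal Y^2=\|\nabla^2Z\|_{0,1}^2+\|\mathfrak d(\nabla Z)\|_{L^2}^2,\qquad\Sigma=\mathcal D_+^{1/2}\big(\mathcal X+|\kappa-\tilde\kappa|\big)+\delta\mathcal Y .
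$$

Then $\|Z\|_{L^\infty}\lesssim\mathcal X$, $\|\mathfrak d(Z)\|_{L^6}\lesssim\mathcal Y$ and $\|\nabla Z\|_{1,1}\lesssim\mathcal X+\mathcal Y$.

We first treat the low frequencies. Let $R'=N'(W)-N'(\widetilde W)+e$ and $R''=N''(W)-N''(\widetilde W)$. Lemma 2.3 gives

$$
\begin{aligned}
\|R'\|_{0,-1}&\lesssim\|W\|_{L^\infty}\|\nabla Z\|_{L^2}+\|W\|_{L^3}\|\mathfrak d(Z)\|_{L^6}+\|Z\|_{L^\infty}\mathcal D_+^{1/2}+\|e\|_{0,-1}\lesssim\Sigma,\\
\|\nabla R''\|_{0,0}&\lesssim\|(W,\widetilde W)\|_{L^\infty}\|\nabla Z\|_{L^2}+\|\nabla(W,\widetilde W)\|_{L^2}\|Z\|_{L^\infty}\lesssim\Sigma .
\end{aligned}
$$

Multiply (3.2) by $|\xi|^2$. For $|\xi|<1$ we have $|\xi|^2|\hat Z|_0\lesssim|\xi|D_\xi^{1/2}$, so Young's inequality gives

$$
\frac d{dt}\int_{|\xi|<1}|\xi|^2E_\xi\,d\xi+\nu\int_{|\xi|<1}|\xi|^2D_\xi\,d\xi\lesssim\Sigma^2.\tag{5.1}
$$

The second integral controls $\|\nabla^2Z^L\|_{0,0}^2+\|\mathfrak d(\nabla Z^L)\|_{L^2}^2$.

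Next, apply Proposition 3.3 to $\partial^\beta Z$ with $|\beta|=2$. This is allowed by (1.3). In (2.4) we have $\Lambda\lesssim\min\{\delta,\mathcal D_+^{1/2}\}$, so the sources are $O(\Sigma)$. Hence

$$
\sup_{[t_1,t_2]}\|\nabla^2Z\|_{0,0}^2+\int_{t_1}^{t_2}\|\nabla^2Z\|_{0,1}^2dt\lesssim\mathcal X(t_1)^2+\int_{t_1}^{t_2}\big(\Sigma^2+\|\nabla^2Z^L\|_{0,0}^2\big)dt.\tag{5.2}
$$

Combining (5.1) and (5.2), and using $\int_0^\infty\mathcal D_+\,dt\lesssim\varepsilon_0$, we obtain

$$
\sup_{[t_1,t_2]}\mathcal X^2+\int_{t_1}^{t_2}\mathcal Y^2dt\lesssim\mathcal X(t_1)^2+\varepsilon_0\Big(\sup_{[t_1,t_2]}\mathcal X^2+|\kappa-\tilde\kappa|^2\Big)+\delta^2\int_{t_1}^{t_2}\mathcal Y^2dt .
$$

For small $\delta$ and $\varepsilon_0$, this proves (1.5). The last assertion follows from $\|Z\|_{L^\infty}\lesssim\mathcal X$. ∎

## 6. Time-Decay Rates of Strong Solutions

*Proof of Theorem 1.3.* We apply Schonbek's Fourier splitting [20] to the approximations $W_n$, and omit the index $n$. Set

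$$
\theta=3\Big(\frac1p-\frac12\Big)\in\Big(0,\frac32\Big],\qquad K_0=\|(\sigma_0,u_0)\|_{L^p}+\|f_0\|_{L^2_v(L^p_x)},\qquad\mathcal N(t)=\sup_{\tau\le t}(1+\tau)^\theta\mathcal E(\tau).
$$

By (4.2),

$$
|\hat N'|_{-1}^2\lesssim\mathcal E\min\{\mathcal E,\mathcal D\},\qquad|\hat N''|_0\lesssim\mathcal E .
$$

Integrating (3.2) in time and using (4.4), we find for almost every $\xi$ that

$$
\sup_{\tau\le t}|\hat W(\tau,\xi)|_0^2\lesssim|\hat W_0(\xi)|_0^2+\Big(\int_0^t\sqrt{\mathcal E\mathcal D}\,d\tau\Big)^2+\int_0^t\mathcal E^2d\tau\lesssim|\hat W_0(\xi)|_0^2+\varepsilon_0\int_0^t\mathcal E\,d\tau .
$$

We have $\int_0^t\mathcal E\,d\tau\le2(1+t)^{3/2-\theta}\mathcal N(t)$. The Hölder and Hausdorff–Young inequalities, applied for each $v$, then give

$$
\int_{|\xi|\le r}|\hat W(t,\xi)|_0^2\,d\xi\lesssim r^{2\theta}K_0^2+\varepsilon_0r^3(1+t)^{3/2-\theta}\mathcal N(t).\tag{6.1}
$$

For $r\le1$, the definitions imply $\mathcal E\lesssim r^{-2}\mathcal D+\int_{|\xi|\le r}|\hat W|_0^2d\xi$. Using (4.4) twice, we get

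$$
\mathcal E(2t)\le\frac{C_0}t\int_t^{2t}\mathcal E\,d\tau\le\frac{C_3}{r^2t}\mathcal E(t)+C\sup_{\tau\le2t}\int_{|\xi|\le r}|\hat W(\tau,\xi)|_0^2\,d\xi .
$$

Take $L=\max\{1,8C_3\}$, $t\ge L$ and $r^2=L/t$. By (6.1),

$$
(1+2t)^\theta\mathcal E(2t)\le\Big(\frac{2^{3/2}}8+C\varepsilon_0\Big)\mathcal N(2t)+CK_0^2 .
$$

Also $\mathcal N(2L)\lesssim\varepsilon_0$. Hence $\mathcal N(t)\lesssim\varepsilon_0+K_0^2$, provided $\varepsilon_0$ is small, independently of $K_0$ and $p$. Together with (4.4), this gives

$$
\mathcal E(t)+\int_t^\infty\mathcal D\,d\tau\lesssim(\varepsilon_0+K_0^2)(1+t)^{-\theta}.
$$

This bound passes to the limit $n\to\infty$. Finally, (1.5) with $\widetilde W=0$ and $\tilde\kappa=\kappa$ yields

$$
t\|\nabla W(2t)\|_{1,0}^2\lesssim\int_t^{2t}\|\nabla W\|_{1,0}^2\,d\tau\lesssim(\varepsilon_0+K_0^2)(1+t)^{-\theta}.
$$

This proves the gradient estimate for large times. For bounded times it follows from (1.3). ∎

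## 7. The Periodic Case

We now take $x\in\mathbb T^3=\mathbb R^3/2\pi\mathbb Z^3$.

**Theorem 7.1.** *There are $\varepsilon_1,\nu,C>0$, independent of $\kappa\in[0,\kappa_0]$, with the following property. Suppose that $W_0\in X$, $\mathcal E(W_0)\le\varepsilon_1$, and, at $t=0$,*

$$
\int_{\mathbb T^3}a\,dx=0,\qquad\int_{\mathbb T^3}(\alpha\rho-r_*)\,dx=0,\qquad\int_{\mathbb T^3}(\alpha\rho u+b)\,dx=0.\tag{7.1}
$$

*Then (1.2) has a unique solution in $C([0,\infty);X)$, and $\mathcal E(W(t))\le Ce^{-\nu t}\mathcal E(W_0)$. Moreover, $F\ge0$ if $F_0\ge0$.*

*Proof.* Lemmas 3.1 and 3.2 concern a single frequency. Thus Proposition 3.3 holds on the torus, with Fourier series and inhomogeneous Sobolev inequalities, and $Z^L$ is now the mean of $Z$. Estimate (2.3) holds for all $|\beta|\le3$, with $\|W\|_{3,1}$ in place of $\|\nabla W\|_{2,1}$. Lemma 4.3 holds with $\|W\|_{3,0}$ in place of $\|\nabla W\|_{2,0}$.

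Put $\mathcal E_0=\mathcal E(W_0)$. As long as $\mathcal E\le\delta^2$, the solutions of (4.1) therefore satisfy

$$
m(t):=\sup_{[0,t]}\mathcal E+\int_0^t\big(\mathcal E+\mathcal D+\mathcal S(\nabla^3W)\big)d\tau\lesssim\mathcal E_0+\int_0^t|W^L|_0^2\,d\tau.\tag{7.2}
$$

The mean solves $\dot W^L+\mathbb L(0)W^L=N(W)^L$, and $|N(W)^L|_0\lesssim\mathcal E$. The operator $\mathbb L(0)$ is self-adjoint. By (3.3), its kernel is $\{\mathfrak d=0\}$, and it has a spectral gap on the orthogonal complement $\mathcal K$.

Taylor expansion of (7.1) shows that the initial means of $a$, $\sigma$ and $r_*u+b$ are $O(\mathcal E_0)$. So the projection of $W_0^L$ onto the kernel is $O(\mathcal E_0)$. Duhamel's formula gives

$$
|W^L(t)|_0\lesssim e^{-\nu t}\mathcal E_0^{1/2}+\mathcal E_0+m(t).
$$

Inserting this into (7.2), we get

$$
m(t)\le C_4\mathcal E_0+C_4t\big(\mathcal E_0^2+m(t)^2\big).
$$

Set $T=1+4C_4$. For small $\varepsilon_1$, a continuity argument shows that the approximations exist on $[0,T]$, with $m(T)\le2C_4\mathcal E_0$. The arguments of Section 4.2 give a unique solution in $C([0,T];X)$ with the same bound, and they preserve $F\ge0$.

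Since $\int_1^T\mathcal E\,d\tau\le2C_4\mathcal E_0$, there is $t_1\in[1,T]$ with $\mathcal E(t_1)\le\mathcal E_0/2$. The conditions (7.1) still hold at $t_1$, because (1.1) conserves both masses and the total momentum. We restart from $t_1$ and iterate. Each step lasts between $1$ and $T$ and halves the energy, which gives global existence and exponential decay. ∎
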